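\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}[section]
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Polynomial structure of invariant subspaces of maximal dimension and applications to evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} An invariant subspace of a nonlinear evolution equation of order $m$ in one space variable has dimension at most $2m+1$. It is proved for every $m$ that a space of analytic functions attaining this bound becomes a space of polynomials of degree at most $4m$ after a change of variables. The bound $4m$ cannot be lowered below $4m-4$. For second-order equations with arbitrary variable coefficients, exactly two five-dimensional subspaces occur up to equivalence, whereas continuous families occur for $m\ge6$. A sharp dimension bound is also given for multi-component systems.

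\section{Introduction}

If a differential operator $F$ maps a finite-dimensional function space $W$ into itself, the evolution equation $u_t=F[u]$ reduces on $W$ to ordinary differential equations. This observation of Titov \cite{Titov} and Galaktionov \cite{G} underlies the invariant subspace method \cite{GS}. Ma \cite{Ma} refined the method by allowing $W$ to be any subspace of solutions of a linear ordinary differential equation. He sought necessary and sufficient conditions for the existence of such subspaces, and worked them out for a two-component system.

The richest solution families come from the largest subspaces. Svirshchevskii proved that $\dim W\le 2m+1$ if $F$ is nonlinear and of order $m$ (see \cite{S1} and \cite[Ch.~2]{GS}). For the case of equality, he described the first-order operators and the second-order quadratic operators with constant coefficients \cite{S2}. Explicit solutions on one such subspace are given in \cite{S3}. Operators preserving a prescribed space were described by Kamran, Milson and Olver \cite{KMO}, and for full polynomial spaces, with control of the order, by G\'omez-Ullate, Kamran and Milson \cite{GKM}. Bounds for systems were obtained in \cite{ZQ,SQJJ}. These works leave open which spaces of dimension $2m+1$ occur when the order and the coefficients are arbitrary.

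We prove that every such space of analytic functions has the form
\[
W=\{h(x)\,p(\varphi(x))\mid p\in V\},\qquad V\subseteq\cP_{4m},
\]
where $\cP_d$ denotes the polynomials of degree at most $d$. Thus, in the maximal dimension, the refined method can always start from the single equation $y^{(4m+1)}=0$ after a change of variables.

Section 2 turns invariance into a divisibility condition and sharpens the bound for systems. Section 3 proves the main theorem. Section 4 completes the classification for $m=2$ and gives examples. The passage from function spaces to sets of exponents is familiar from the linear versions of Vosper's and Freiman's theorems \cite{BSZ,BCZ}. The reduction of a set of integers modulo its diameter is borrowed from \cite{LS}.

\section{Reformulating the invariance conditions}

\subsection{Scalar case}

Consider $u_t=F[u]$, where $F[u]=F(x,u,u_x,\dots,\partial_x^mu)$, $m\ge1$, is smooth for $x$ in an interval and all values of the other arguments. Any dependence on $t$ is treated as a parameter. We call $F$ nonlinear if it is not affine in $u$ and its derivatives. All function spaces consist of analytic functions. We complexify them and work locally, on a disc where their Wronskians do not vanish. Linear spans are denoted by $\cL$.

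\begin{defi}
A space $W$ is invariant under $F$ if $F[W]\subseteq W$. Spaces $W$ and $V$ are equivalent if locally $W=\{h\cdot(v\circ\varphi)\mid v\in V\}$ for analytic functions $h,\varphi$ with $h\varphi'\ne0$.
\end{defi}

An equivalence preserves the order and the nonlinearity of an operator.

Let $f_0,\dots,f_{n-1}$ be a basis of $W$, and let $L$ be the monic linear differential operator with kernel $W$. The Cauchy function of $W$ is
\[
G(y,x)=\sum_i g_i(y)f_i(x)=\frac{(x-y)^{n-1}}{(n-1)!}+O((x-y)^n).
\]
Here $g_i=\pm\mathrm{Wr}(f_j:j\ne i)/\mathrm{Wr}(f_0,\dots,f_{n-1})$, and the $g_i$ form a basis of the kernel $W^\dagger$ of the formal adjoint $L^\dagger$. For a multilinear map $B:W^1\times\dots\times W^r\to W$, define its kernel function by
\[
T(y_1,\dots,y_r,x)=B\bigl(G^1(y_1,\cdot),\dots,G^r(y_r,\cdot)\bigr)(x).
\]
This identifies such maps with the elements of $(W^1)^\dagger\otimes\dots\otimes(W^r)^\dagger\otimes W$.

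\begin{thm}\label{thm:kernel}
Let $n_j=\dim W^j$. The map $B$ is given by a multilinear differential operator of order at most $m$ in each argument if and only if $(x-y_j)^{n_j-1-m}$ divides $T$ whenever $n_j>m+1$. If this holds and $B\ne0$, then
\begin{equation}\label{eq:dim}
\sum_{j=1}^r(n_j-1-m)\le n-1.
\end{equation}
\end{thm}

{\it Proof}: The map is such an operator exactly when its value at $x$ vanishes as soon as one argument has a zero of order at least $m+1$ at $x$. The function $\partial_y^kG^j(y,\cdot)$, $0\le k<n_j$, has a zero of exact order $n_j-1-k$ at $y$. So the condition says that $\partial_{y_j}^kT=0$ at $y_j=x$ for $k<n_j-1-m$.

Now choose distinct nearby points $y_j$ with $T(y_1,\dots,y_r,\cdot)\ne0$. In a sufficiently small disc, a nonzero element of $W$ has at most $n-1$ zeros, counted with multiplicity. This gives \eqref{eq:dim}. \hfill$\Box$

\medskip
If $F[W]\subseteq W$, the theorem applies to all derivatives of the map $F:W\to W$. For $n\ge m+2$, the elements of $W$ realize all $m$-jets. Hence $F$ is a polynomial in the jet variables of degree at most $(n-1)/(n-1-m)$, and the theorem gives necessary and sufficient conditions on its homogeneous parts. In particular, we recover the bound $n\le2m+1$.

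For $n=2m+1$, a nonlinear $F$ is quadratic. Such an $F$ exists if and only if there is a nonzero $T\in W^\dagger\otimes W^\dagger\otimes W$ with
\begin{equation}\label{eq:T}
T(y,z,x)=T(z,y,x),\qquad (x-y)^m(x-z)^m\mid T.
\end{equation}
For such a kernel, write
\begin{equation}\label{eq:rho}
T=(x-y)^m(x-z)^m(y-z)^eQ(y,z,x),\qquad \rho(x)=Q(x,x,x),
\end{equation}
with $e$ maximal. Then
\begin{equation}\label{eq:e}
e\text{ is even},\qquad \rho\not\equiv0,\qquad e\le m.
\end{equation}
The first statement follows from symmetry. For generic $y$, the function $(x-y)^{2m}Q(y,y,x)$ is a nonzero element of $W$ and cannot have a zero of order above $2m$, which gives the second. The same reasoning for $(y-z)^{m+e}Q(y,z,z)\in W^\dagger$ gives the third.

\subsection{Multi-component case}

Let $u^i_t=F^i[u]$, $1\le i\le q$, be a system with $q\ge2$ and orders $m_1\ge\dots\ge m_q$. Let $W=W^1\times\dots\times W^q$ be invariant, with dimensions $n_1\ge\dots\ge n_q$. For systems in which each equation involves every other component, the estimate of \cite{SQJJ} quoted in \cite{Ma} is $n_1\le2\sum_im_i+1$. Only two of the orders are needed.

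\begin{thm}
Suppose that, on $W$, the map $F$ is not affine and $F^q$ depends on $u^1$. Then $n_1\le2(m_1+m_q)+1$. For any orders, equality is attained by a system in which each equation involves every other component.
\end{thm}

{\it Proof}: Applying \eqref{eq:dim} to a nonzero derivative of $F^q$ with respect to $u^1$ gives $n_q\ge n_1-m_q$. A nonzero second derivative of $F$ gives $2(n_q-1-m_1)\le n_1-1$. The bound follows. For equality, take $W^1=\cP_{2m_1+2m_q}$, $W^i=\cP_{2m_1+m_q}$ for $i\ge2$, and
\[
F^1=(\partial_x^{m_1}u^2)^2+\sum_{j\ge2}u^j,\qquad
F^i=\partial_x^{m_i}u^1+\sum_{j\ge2}u^j\quad(i\ge2).
\]
\hfill$\Box$

\section{Determining the subspaces of maximal dimension}

\begin{thm}\label{thm:main}
Let $W$ be a $(2m+1)$-dimensional space of analytic functions which is invariant under a nonlinear operator of order $m$. Then $W$ is equivalent to a subspace of $\cP_{4m}$. More precisely, it is equivalent to a subspace of $\cP_{4m-2e}$, with $e$ as in \eqref{eq:rho}.
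\end{thm}

We shall attach a compact Riemann surface to $W$ and show that $\rho$, suitably normalized, has no poles on it. Counting the zeros of $\rho$ then gives both genus zero and the degree bound. Two lemmas are needed.

\subsection{Rigidity of the kernel}

\begin{lem}\label{lem:rigid}
Let $\dim W=2m+1$. Let $M$ be a space of dimension at most $2m+1$ of holomorphic functions $S(z,x)$ which belong to $W$ as functions of $x$ and are divisible by $(x-z)^m$. Let $K$ be the field of meromorphic functions of $y$ on the disc, and let $KM$ be the $K$-span of $M$. Suppose that $0\ne T\in KM$ is symmetric in $y,z$.

{\rm(i)} Every element of $KM$ divisible by $(x-y)^m$ belongs to $KT$.

{\rm(ii)} If $Z$ is a linear differential operator in $x$ of order $k$, $2\le k\le2m$, with meromorphic coefficients, there is no $T_1\in KM$ such that $(x-y)^m$ divides $T_1+ZT$.
\end{lem}

{\it Proof}: Put $\xi=x-y$, $\eta=z-y$, and expand in $K[[\xi,\eta]]$. The leading form of a series is its nonzero homogeneous part of least degree. The $K$-span of $W$ has a basis $\xi^i+O(\xi^{2m+1})$, $0\le i\le2m$. Hence the leading forms of $KM$ have degree at most $2m$ in $\xi$. They are also divisible by $(\xi-\eta)^m$.

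Let $\cG$ be the span of their quotients by $(\xi-\eta)^m$. Then $\dim_K\cG\le2m+1$, and the elements of $\cG$ have degree at most $m$ in $\xi$. Since $KM$ is closed under differentiation in $y$ at fixed $x,z$, the space $\cG$ is closed under $\nabla=\partial_\xi+\partial_\eta$.

(i) A nonzero element divisible by $\xi^m$ contributes a form $\xi^m\eta^{e'}$ to $\cG$. Let $A=\xi^m\eta^e$ be the contribution of $T$. By symmetry, $e$ is even. If $e'\ne e$, the $2m+2$ forms $\nabla^iA$ and $\nabla^i(\xi^m\eta^{e'})$, $0\le i\le m$, are independent, because their terms of least degree in $\xi$ are distinct monomials. So $e'=e$ always, and cancelling leading forms proves (i).

(ii) Suppose that $T_1$ exists. The leading form of $ZT$ is a multiple of $\eta^e\partial_\xi^k[\xi^m(\xi-\eta)^m]$, which is nonzero modulo $\xi^m$. So $T_1$ has a leading form of degree at most $2m+e-k$. If the degree were smaller, this form would be divisible by $\xi^m$ and would contribute $\xi^m\eta^{e'}$ with $e'<e$, which was just excluded. Thus $\cG$ contains a nonzero form $A_1$ of degree $m+e-k$ with
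\begin{equation}\label{eq:A1}
(1-\xi)^mA_1(\xi,1)\equiv\psi^{(k)}(\xi)\pmod{\xi^m},\qquad \psi=\xi^m(1-\xi)^m.
\end{equation}
If $k\le m$, this gives
\begin{equation}\label{eq:ratio}
A_1(\xi,1)=\frac{m!}{(m-k)!}\,\xi^{m-k}\Bigl(1-\frac{mk}{m-k+1}\,\xi+\cdots\Bigr).
\end{equation}
We compare $A_1$ with
\begin{equation}\label{eq:nabla}
\frac{\nabla^kA}{k!}=\sum_i\binom m{k-i}\binom ei\xi^{m-k+i}\eta^{e-i}.
\end{equation}

The forms $\nabla^iA$, $0\le i\le m+e$, do not vanish at $\xi=\eta$; in particular $e\le m$. Choose $c\in K$ so that $A_2=A_1-c\nabla^kA$ vanishes at $\xi=\eta$. If $A_2\ne0$, let $(\xi-\eta)^j$ be the exact power dividing it. The forms $\nabla^iA_2$, $0\le i\le m+e-k-j$, are nonzero and vanish at $\xi=\eta$. Together with the $\nabla^iA$, they are $2m+2+2e-k-j$ independent elements of $\cG$. Therefore
\begin{equation}\label{eq:j}
A_2=0\quad\text{or}\quad j>2e-k.
\end{equation}

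Let $k\le e$. The signs in \eqref{eq:ratio} and \eqref{eq:nabla} show that $A_2\ne0$. But $A_2$ is divisible by $\xi^{m-k}\eta^{e-k}$, so $j\le k\le2e-k$, contrary to \eqref{eq:j}.

Let $k>e$. By \eqref{eq:A1}, $\xi^{-m}A_1(\xi,1)$ is the principal part of $\psi^{(k)}/\psi$ at $0$. The latter function has poles only at $0,1$ and is $O(\xi^{-k})$ at infinity, so we can compute residues at $0$ by integrating along $\xi=(1+is)/2$, $s\in\mathbb R$. There $\psi=4^{-m}(1+s^2)^m$, whose $k$th derivative in $s$ is a nonzero polynomial with nonnegative coefficients and the parity of $k$.

For even $k$, the residue is therefore nonzero. Then $\deg_\xi A_1=m-1$ and $k\le e+1$, which is impossible as $e$ is even. For odd $k$, the residue vanishes, while that of $(\xi-\frac12)\psi^{(k)}/\psi$ does not. Then $\deg_\xi A_1=m-2$, so $k\le e+2$ and hence $k=e+1$.

Now \eqref{eq:nabla} contains the term $m\xi^{m-1}$. Thus $A_2\ne0$, and $j\ge e$ by \eqref{eq:j}. Since $\deg A_2=m-1$, we get $k\le m$, and $A_2$ is a multiple of $\xi^{m-k}(\eta-\xi)^e$. Consequently $A_1$ is proportional to
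\[
\nabla^kA/k!-m\xi^{m-k}(\eta-\xi)^e.
\]
The first two coefficients of this form are $\binom mk-m$ and $e\binom me+em$. Their ratio is negative by \eqref{eq:ratio}, which forces $k=m$. Then the second divided by the first is $-2m$, whereas \eqref{eq:ratio} requires $-m^2$. This is impossible because $m=k$ is odd. \hfill$\Box$

\subsection{Admissible sets of exponents}

In this subsection, $[a,b]$ denotes an interval of integers.

\begin{lem}\label{lem:exp}
Let $\Lambda$ be a set of $2m+1$ integers whose differences have greatest common divisor $1$. Let $c\ne0$ be a symmetric complex function on $\Lambda\times\Lambda$ such that
\[
c(\lambda,\mu)=0\ \text{ if }\lambda+\mu\notin\Lambda,\qquad
\sum_\lambda\lambda^jc(\lambda,\mu)=0\ \text{ for }0\le j<m,\ \mu\in\Lambda.
\]
Put $U=\{\mu\mid c(\cdot,\mu)\ne0\}$, $a=\min U$ and $b=\max U$. Then:

{\rm(i)} $|U|\ge m+1$, $\Lambda\subseteq[2a,2b]$, the middle element of $\Lambda$ is $a+b$, and $c(\min\Lambda-a,a)\ne0$;

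{\rm(ii)} $a\ge-m$;

{\rm(iii)} $U=[a,b]$ if $m\le2$.
\end{lem}

{\it Proof}: The hypotheses are preserved by the reflection $\Lambda\mapsto-\Lambda$.

{\it Step 1: periodicity.} For $\mu\in U$, let $I(\mu)=\{\lambda+\mu\mid c(\lambda,\mu)\ne0\}$. By the Vandermonde determinant, $|I(\mu)|\ge m+1$, and in case of equality
\begin{equation}\label{eq:col}
c(\nu-\mu,\mu)=C_\mu\prod_{\nu'\in I(\mu),\ \nu'\ne\nu}(\nu-\nu')^{-1},\qquad \nu\in I(\mu),
\end{equation}
with $C_\mu\ne0$. Now $I(a)\subseteq[2a,a+b]$ and $I(b)\subseteq[a+b,2b]$. So $I(a)$ is the set $\Lambda_-$ of the $m+1$ smallest elements of $\Lambda$, and $I(b)$ is the set $\Lambda_+$ of the $m+1$ largest. This proves (i).

Put $X=U+(b-a)\Z$. From $U\subseteq\Lambda\subseteq X+a$ we get $X\subseteq X+a$, and equality holds by periodicity. Hence $a$ and $b$ are multiples of the least period $p$ of $X$, and
\[
0\in X,\qquad \Lambda\subseteq X,\qquad U=X\cap[a,b].
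\]
Also $a\le0\le b$, since $a,b\in[2a,2b]$. If $X=\Z$, then $U=[a,b]$ and $[a+b,b]\subseteq\Lambda_+$, which gives (ii). We assume from now on that $X\ne\Z$.

{\it Step 2: the shape of $X$.} Let $\gamma$ be the least positive element of $X$. Then $X+\gamma\ne X$, since otherwise $X=\gamma\Z$ and the divisor hypothesis gives $X=\Z$.

If $a=0$, then $U\subseteq\Lambda_-$. So $|U|=m+1$, no entry of $c$ on $U\times U$ vanishes, and $|U+U|\le2|U|-1$. This makes $U$ an arithmetic progression, so that $X=\gamma\Z$. The case $b=0$ is similar. Hence $a<0<b$.

Call $\nu\in X$ $s$-exceptional if $\nu-s\notin X$. For $s\in X$ with $0<s\le b-a$, we have $a+s\in U$ and
\begin{equation}\label{eq:I}
I(a+s)\subseteq\{\nu\in\Lambda\mid \nu\le a+b+s,\ \nu-s\in X\}.
\end{equation}
For $s=\gamma$, this shows that at most one element of $\Lambda_-$ is $\gamma$-exceptional. But $\Lambda_-\supseteq X\cap[a,a+b]$. Therefore $b=p$, exactly one class modulo $p$ is $\gamma$-exceptional, and this is not the class of $0$. So $-\gamma\in X$. The reflected argument shows that $a=-p$ and that $-\gamma$ is the largest negative element of $X$.

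Split $X$ into maximal progressions of step $\gamma$. The finite ones are all congruent modulo $p$. An infinite one is two-sided by periodicity, so it meets $[0,\gamma-1]$ and equals $\gamma\Z$.

Suppose that $\gamma>1$, and choose $s\in X\setminus\gamma\Z$ with $|s|$ least. After a reflection, $\gamma<s\le p$. By minimality, every $\nu\in X$ with $0<\nu<s$ is $s$-exceptional. So \eqref{eq:I} again allows at most one $s$-exceptional class, and this is not the class of $0$. Thus $-s\in X$, and the exceptional class is that of $\gamma$. If $2\gamma$ were in $X$, it would give a second one, since $|2\gamma-s|<s$ and $p>\gamma$. Hence $2\gamma\notin X$, and by reflection
\begin{equation}\label{eq:hex}
X=\{0,\pm\gamma\}+p\Z,\qquad \pm2\gamma\notin X.
\end{equation}
If $\gamma=1$ and \eqref{eq:hex} fails, then after a reflection
\begin{equation}\label{eq:gap}
X=[-r,r']+p\Z,\qquad r\ge1,\quad r'\ge2,\quad \ell=p-r-r'-1\ge1.
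\end{equation}
In both cases $|U|\ge7$, which proves (iii). It remains to show that $p\le m$.

{\it Step 3: exclusion of \eqref{eq:hex}.} Here $p>2\gamma$ and $U=\{0,\pm\gamma,\pm(p-\gamma),\pm p\}$. Since $-\gamma$ is $\gamma$-exceptional, $-p-\gamma\notin\Lambda$. So $c(\cdot,-\gamma)$ is supported in $\{\gamma-p,0,\gamma,p\}$, which forces $m=3$ and $\Lambda=U$. The supports of $c(\cdot,\mu)$ for $\mu=-p,\gamma,p-\gamma$ are then
\[
\{0,\gamma,p-\gamma,p\},\qquad\{-p,-\gamma,0,p-\gamma\},\qquad\{-p,\gamma-p,0,\gamma\}.
\]
The signs in \eqref{eq:col} alternate, so the three ratios
\[
\frac{c(\gamma,-p)}{c(p-\gamma,-p)},\qquad
\frac{c(p-\gamma,\gamma)}{c(-p,\gamma)},\qquad
\frac{c(-p,p-\gamma)}{c(\gamma,p-\gamma)}
\]
are negative. By symmetry their product is $1$, a contradiction.

{\it Step 4: the gap in \eqref{eq:gap}.} Write $\Lambda=E\cup[-r,r']\cup E'$, with $E$ below and $E'$ above the interval. Both are nonempty. By \eqref{eq:I}, its reflection and $|I(\mu)|\ge m+1$,
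\begin{align*}
I(a+j)&=E\cup[j-r,j],&&0\le j\le\min(\ell,2),\\
I(b-i)&=E'\cup[-i,r'-i],&&i=0,1.
\end{align*}
For $0\le j<\min(\ell,2)$, we compute
\[
\frac{c(b-1,a+j+1)\,c(b,a+j)}{c(b,a+j+1)\,c(b-1,a+j)}
\]
from \eqref{eq:col} in two ways: with $\mu=a+j,\,a+j+1$, and by symmetry with $\mu=b,\,b-1$. The factors from the intervals cancel, and we obtain
\begin{equation}\label{eq:cross}
\prod_{\nu\in E}\Bigl(1-\frac1{(\nu-j)^2}\Bigr)=\prod_{\nu\in E'}\Bigl(1-\frac1{(\nu-j)^2}\Bigr).
\end{equation}
All factors are positive. From $j=0$ to $j=1$, the left side strictly increases and the right side strictly decreases. So $\ell=1$.

Now $|U|=2p-1$. Either $p\le m$, as required, or $m=p-1$ and $\Lambda=U$. In the latter case, \eqref{eq:cross} with $j=0$ gives $r=r'$. We are left with
\[
\Lambda=[-p,p]\setminus\{\pm h\},\qquad p=2h=m+1,\qquad h\ge3.
\]

{\it Step 5: exclusion of the last case.} For $k\in[0,p]\setminus\{h\}$, put
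\[
\delta_k(\lambda)=(-1)^\lambda\binom p{k-\lambda}(\lambda\pm h),
\]
with the plus sign for $k<h$ and the minus sign for $k>h$. The support of $\delta_k$ is $\Lambda\cap[k-p,k]$. These $m+1$ functions form a basis of the functions on $\Lambda$ whose first $m$ moments vanish. So $c(\lambda,\mu)=\sum r_{kl}\delta_k(\lambda)\delta_l(\mu)$ with $r_{kl}=r_{lk}$.

A nonzero $r_{kl}$ with $k+l$ largest gives $c(k,l)\ne0$, and one with $k+l$ smallest gives $c(k-p,l-p)\ne0$. Hence only $k+l=p$ occurs. Write $r_k=r_{k,p-k}=r_{p-k}$. Since $c(-p,p)\ne0$, we may take $r_0=1$. Define
\[
\phi(y)=\sum_{i=0}^h\binom pi\binom p{h-i}y^i,\qquad
\sum_jS_jy^j=\phi(y)\sum_{k<h}r_ky^k.
\]
Since $-h\notin\Lambda$, we have $c(j-p,h-j)=0$, where $c$ is extended by zero outside $\Lambda\times\Lambda$. Separating the terms with $k<h$ and $k>h$, this reads
\begin{equation}\label{eq:S}
j(j-h)S_j+j'(j'-h)S_{j'}=0,\qquad j'=3h-j.
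\end{equation}
As $S_{j'}=0$ for $j'\ge2h$, we get $S_j=0$ for $0<j<h$. So $r_0,\dots,r_{h-1}$ are the first Taylor coefficients of $\phi(0)/\phi(y)$.

We have $\phi(y)=(1-y)^hP_h^{(h,h)}\bigl(\frac{1+y}{1-y}\bigr)$, and all zeros of this Jacobi polynomial lie in $(-1,1)$. Therefore $\phi(y)=\phi(0)\prod_{i=1}^h(1+\theta_iy)$ with $\theta_i>0$. Let $\mathsf h_k$, $\mathsf e_k$ and $\mathsf s_\pi$ be the complete, elementary and Schur symmetric polynomials in the $\theta_i$. Then $r_k=(-1)^k\mathsf h_k$ for $k<h$. Pieri's rule $\mathsf h_k\mathsf e_l=\mathsf s_{(k,1^l)}+\mathsf s_{(k+1,1^{l-1})}$, $k,l\ge1$, yields
\[
\frac{S_{h+i}}{\phi(0)}=\sum_{k<h}(-1)^k\mathsf h_k\mathsf e_{h+i-k}=(-1)^{h-1}\mathsf s_{(h,1^i)}.
\]
These Schur polynomials are positive for $i\le h-1$. So $S_{h+1}$ and $S_{2h-1}$ are nonzero and have the same sign, contrary to \eqref{eq:S} with $j=h+1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}

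Write the kernel \eqref{eq:T} as
\[
T=\sum_{i,j,l}\tau_{ijl}\,g_i(y)g_j(z)f_l(x)=\sum_ig_i(y)S_i(z,x),
\]
and put $M=\cL\{S_0,\dots,S_{2m}\}$. Lemma \ref{lem:rigid} applies to $W$, $M$ and $T$. After an equivalence, $f_0=1$ and $f_1=x$.

{\it Step 1: the Riemann surface.} Let $\K$ be the differential field generated by the $f_l$ over $\C$. Suppose that some $f_{l_0}$ is transcendental over $\C(x)$. Then $df_{l_0}\ne0$ in the space $\Omega$ of K\"ahler differentials of $\K/\C(x)$. This is a finitely generated module over $\K[\partial]$, with $\partial(df)=d(f')$ \cite{J}. Since $\K[\partial]$ is a left and right principal ideal domain, $\Omega$ is a direct sum of cyclic modules $\K[\partial]/\K[\partial]L_1$, where $L_1$ may be zero \cite[Ch.~3]{Jac}.

Represent a nonzero component of $df_{l_0}$ by an operator $L_2$, of smaller order than $L_1$ if $L_1\ne0$. Send the generator of that summand to a local solution of $L_1v=0$ with $L_2v\ne0$, and send the other summands to zero. Composing with $d$ gives a derivation $\delta$ from $\K$ to the meromorphic functions on a smaller disc. It commutes with $\partial$, vanishes on $\C(x)$, and has $\delta f_{l_0}\ne0$.

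Let $Z$ be the operator of order at most $2m$ with $Zf_l=\delta f_l$ for all $l$. It is nonzero and annihilates $1$ and $x$, so its order is at least $2$. Divisibility of $T$ by $(x-y)^m$ means that $\sum_{i,l}\tau_{ijl}g_if_l^{(s)}=0$ for all $j$ and all $s<m$. Applying $\delta$ shows that $(x-y)^m$ divides $\sum_i(\delta g_i)(y)S_i+ZT$, contrary to Lemma \ref{lem:rigid}(ii).

Thus $\K=\C(f_0,\dots,f_{2m})$ is the function field of a compact Riemann surface $C$. Let $g$ be its genus, and put
\[
d=-\sum_{P\in C}\ \min_{f\in W}\ord_Pf>0.
\]

{\it Step 2: local exponents.} Fix $P\in C$. Divide $W$ by an element of least order at $P$, and use a local parameter $t$ at $P$ as the independent variable. We keep the same notation for the transformed objects. The basis and $t$ can be chosen so that
\[
f_i=t^{\nu_i}(1+O(t)),\qquad 0=\nu_0<\dots<\nu_{2m},\qquad f_0=1,\quad f_1=t^{\nu_1}.
\]
The Wronskian formula shows that $g_i$ has exact order $2m-\nu_i$. The products $g_i(y)g_j(z)f_l(x)$ thus have distinct leading monomials. So the homogeneous part $T^0$ of $T$ of least total degree, say $N$, is a combination of the monomials $y^{2m-\nu_i}z^{2m-\nu_j}x^{\nu_l}$. It is symmetric in $y,z$ and divisible by $(x-y)^m(x-z)^m(y-z)^e$.

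Let $M^0$ be the span of the lowest homogeneous parts of the elements of $M$. Then $\dim M^0=\dim M$, and Lemma \ref{lem:rigid} applies to $\cL\{x^{\nu_i}\}$, $M^0$ and $T^0$ on a disc away from $0$.

We claim that the $\nu_i$ have no common divisor greater than $1$. Otherwise, choose $\zeta\ne1$ with $\zeta^{\nu_i}=1$ for all $i$. The $f_i$ generate $\K$, which contains a function of order one at $P$, so they are not all invariant under $t\mapsto\zeta t$. Hence, for some $\alpha\ge1$,
\[
f_i(\zeta t)-f_i(t)=\beta_it^{\nu_i+\alpha}+O(t^{\nu_i+\alpha+1}),
\]
where $\beta_0=\beta_1=0$ but not all $\beta_i$ vanish. Let $\beta$ be the interpolating polynomial with $\beta(\nu_i)=\beta_i$. Then $Z=x^\alpha\beta(x\partial_x)$ has order between $2$ and $2m$.

The function $T_1=\zeta^{-2m}T(\zeta y,z,x)$ is a Laurent series in $y$ with coefficients in $M$, and its lowest part is $T^0$. Since $(x-y)^m$ divides $T(\zeta y,z,\zeta x)$,
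\[
T_1+ZT^0+(\text{terms of degree}>N+\alpha)\equiv0\pmod{(x-y)^m}.
\]
This remains true after subtracting multiples of $y^sT$ from $T_1$. As long as the lowest part of $T_1$ has degree less than $N+\alpha$, it is divisible by $(x-y)^m$. By Lemma \ref{lem:rigid}(i) it is then a multiple of some $y^sT^0$, and can be removed. After finitely many steps, $T_1$ has no terms of degree less than $N+\alpha$. Its part of degree $N+\alpha$ lies in $KM^0$ and contradicts Lemma \ref{lem:rigid}(ii). The claim follows.

{\it Step 3: absence of poles.} Let $\rho_P$ be the function \eqref{eq:rho} in the normalization at $P$. Put $\kappa=4m-N$ and $\Lambda=\{\nu_i-\kappa\}$. Then
\[
T^0=(yz)^{2m-\kappa}x^\kappa\sum_{\lambda,\mu\in\Lambda}c(\lambda,\mu)\,(x/y)^\lambda(x/z)^\mu,
\]
and $c$ satisfies the hypotheses of Lemma \ref{lem:exp}. The moment conditions express divisibility by $(x-y)^m$.

By part (i) of that lemma, the coefficient of $x^0$ in $T^0$ is nonzero. It involves only the terms with $\lambda+\mu=-\kappa$ and $\lambda,\mu\ge a$. So it is a monomial times a form of degree $-\kappa-2a$ in $y,z$. It is also divisible by $(y-z)^e$. With part (ii), this gives
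\begin{equation}\label{eq:local}
e\le-\kappa-2a\le2m-\kappa,\qquad \ord_P\rho_P\ge N-2m-e=2m-\kappa-e\ge0.
\end{equation}

{\it Step 4: counting zeros.} If $W$ is multiplied by $h$ and the variable is changed to $t$, the Cauchy function is multiplied by $h(x)h(y)^{-1}t'(y)^{2m}$. Hence $\rho$ is multiplied by $h^{-1}(t')^{2m-e}$. The original $\rho$ is a nonzero element of $\K$, and the divisor of $dx$ has degree $2g-2$. Therefore
\begin{equation}\label{eq:global}
0\le\sum_{P\in C}\ord_P\rho_P=(2m-e)(2-2g)-d.
\end{equation}
Since $d>0$ and $e\le m$, we conclude that $g=0$ and $d\le4m-2e$. So $\K=\C(\varphi)$ for some $\varphi$. By the definition of $d$, clearing denominators and common factors turns $W$ into a space of polynomials in $\varphi$ of degree at most $d$. \hfill$\Box$

\section{Invariant subspaces and exact solutions}

For second-order equations, \eqref{eq:global} is strong enough to give a complete list. The operators on $\cP_4$ below are known \cite{GKM}. The other operator can be transformed to one with constant coefficients, the case treated in \cite{S2}. The new assertion is that variable coefficients produce nothing else.

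\begin{thm}\label{thm:two}
A five-dimensional space of analytic functions which is invariant under a nonlinear second-order operator is equivalent to exactly one of
\[
\cP_4,\qquad \cL\{1,x,x^2,x^3,x^5\}.
\]
On the first, the quadratic part of the operator is a quadratic form with constant coefficients in $u_{xx}$, $xu_{xx}-3u_x$ and $x^2u_{xx}-6xu_x+12u$. On the second, it is a constant multiple of
\begin{equation}\label{eq:F2}
v_x(12v-5xv_x),\qquad v=xu_x-5u.
\end{equation}
\end{thm}

{\it Proof}: Consider a point whose exponents are not $0,1,2,3,4$. By Lemma \ref{lem:exp}, $U$ is an interval with $3$, $4$ or $5$ elements. With $3$ or $5$ elements, $\Lambda$ would be an interval. With $4$ elements, part (i) leaves only $U=[-1,2]$, $\Lambda=\{-1,0,1,2,4\}$ and its reflection. So there are two types of points:
\[
\text{I: }(\nu_i)=(0,1,2,3,5),\ \kappa=1;\qquad
\text{II: }(\nu_i)=(0,2,3,4,5),\ \kappa=4.
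\]
If either occurs, then $e=0$ by \eqref{eq:e} and \eqref{eq:local}, and $\ord_P\rho_P\ge3$ at the points of type I. Let $N_1,N_2$ be the numbers of points of the two types. Counting the zeros of the Wronskian and using \eqref{eq:global}, we get
\[
N_1+4N_2=5(d-4),\qquad 3N_1\le8-d.
\]
Hence $(d,N_1,N_2)$ is $(4,0,0)$, $(5,1,1)$ or $(8,0,5)$. The first case is $\cP_4$. In the second, placing the two points at $0$ and $\infty$ gives $\cL\{1,x,x^2,x^3,x^5\}$. These spaces are distinguished by $d$.

To exclude the third case, place a generic point at $\infty$. Let $w$ be the quintic whose roots $y_1,\dots,y_5$ are the points of type II. Choose a polynomial basis with $\deg f_i=4+i$, so that $\deg g_i=-i$. Then $V=wW^\dagger$ is a hyperplane in $\cP_5$, with vanishing orders $0,1,2,3,5$ at each $y_i$. So $V$ is spanned by the $(y-y_i)^5$, and it is the kernel of the constant-valued functional
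\[
\langle p,w\rangle=\sum_{j=0}^5(-1)^jp^{(j)}w^{(5-j)}.
\]

Let $B$ be the bilinear map with kernel $T$. Since $\infty$ is generic, $B(\cdot,f_0)$ is nonzero, and its values lie in $\cL\{f_0,f_1,f_2\}$ by \eqref{eq:T}. Its transpose on $W^\dagger$ has the same kernel function with the variables exchanged. By Theorem \ref{thm:kernel}, it gives an operator of order at most two on $V$. This operator annihilates $\cL\{wg_3,wg_4\}=V\cap\cP_2$, and so it equals $\chi Z$, with $\chi$ rational and
\[
Z=w'''\partial^2-w''''\partial+w^{(5)}.
\]
As $V$ realizes all $2$-jets at every finite point, $\chi$ has no finite poles. As $Z$ maps quintics to quintics, $\chi$ is constant. Therefore
\[
0=\langle Z(y-y_i)^5,w\rangle=-120\,(w''w'''-3w'w'''')(y_i).
\]

The fourth transvectant $J=10ww''''-16w'w'''+9(w'')^2$ is a quadratic covariant of the binary quintic $w$. Its derivative $2(5ww^{(5)}-3w'w''''+w''w''')$ vanishes at five points, so $J$ is constant. As a binary quadratic, $J$ thus vanishes at $\infty$. That point was generic, so $J\equiv0$. Now move a root of $w$ to infinity and normalize $w=y^4+w_2y^2+w_1y+w_0$. Then
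\[
J=-96w_2y^2-144w_1y+240w_0+36w_2^2,
\]
so $w=y^4$. This contradicts the fact that the roots are distinct.

On $\cP_4$, the kernels are $(x-y)^2(x-z)^2R(y,z)$, with $R$ symmetric and of degree at most two in each variable. They form a six-dimensional space. The three listed linear operators map $\cP_4$ into $\cP_2$, and their products fill this space.

On the second space, each homogeneous part of $T$ is again a kernel, so it has $\kappa=1$ and $U=[-1,2]$. Thus $B(x^i,x^j)=\beta(i,j)x^{i+j-1}$, where $\beta$ is a symmetric polynomial of degree at most two in each variable. It vanishes for $i=5$ and at $(0,0)$ and $(2,3)$. Hence $\beta$ is a multiple of $(i-5)(j-5)(6i+6j-5ij)$, which is \eqref{eq:F2}. \hfill$\Box$

\medskip
\noindent{\bf Example 1:} For the operator \eqref{eq:F2}, the function $u=C_0+C_1x+C_2x^2+C_3x^3+C_5x^5$ solves $u_t=F[u]$ exactly when
\begin{gather*}
C_0'=240C_0C_1,\qquad C_1'=360C_0C_2+112C_1^2,\qquad C_2'=360C_0C_3+192C_1C_2,\\
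C_3'=144C_1C_3+36C_2^2,\qquad C_5'=-36C_3^2.
\end{gather*}
One exact solution is $u=x^2+36tx^3-15552t^3x^5$.

\medskip
\noindent{\bf Example 2:} The degree in Theorem \ref{thm:main} is optimal up to an additive constant. Let $k=m-1\ge1$ and
\[
W=\cL\{1,\ x^k,x^{k+1},\dots,x^{3k},\ x^{4k}\},
\]
which has dimension $2m+1$. Put $s=x+yz/x$, so that $s-y-z=(x-y)(x-z)/x$. Let $D$ be the Dickson polynomial, with coefficients depending on $yz$, for which $D(s)=x^{2k}+(yz/x)^{2k}$. Define
\[
T=(yz)^{2m-3k}x^{2k}\Bigl[D(s)-\sum_{j=0}^k\frac{D^{(j)}(y+z)}{j!}(s-y-z)^j\Bigr].
\]
This function is nonzero and lies in $W$ as a function of $x$. It satisfies \eqref{eq:T} by Taylor's formula. The bracket has degree at most $2k$ in each of $y$ and $z$, and $W^\dagger\supseteq y^{2m-3k}\cP_{2k}$. So $W$ is invariant under a quadratic operator of order $m$.

Both $x$ and $x^{4k}$ are ratios of elements of $W$. In any equivalent space of polynomials in $\varphi$, the variable $x$ is therefore a rational function of $\varphi$, and some polynomial has degree at least $4k=4m-4$.

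\medskip
\noindent{\bf Example 3:} Let $W$ be any $(2m+1)$-dimensional polynomial space whose Wronskian $w$ has degree $\delta\le m/2$. With $f=(f_0,\dots,f_{2m})^T$, put
\[
T=\frac{w(y)w(z)}{(y-z)^{m^2}}\det\bigl[f(y),\dots,f^{(m-1)}(y),f(z),\dots,f^{(m-1)}(z),f(x)\bigr].
\]
This is a nonzero polynomial satisfying \eqref{eq:T}. For a basis with increasing degrees, $\sum_i(\deg f_i-i)=\delta$, so $T/w(y)$ has degree at most $m+\delta$ in $y$. Moreover, $L=w^{-1}\sum_jw_j\partial^j$ with polynomials $w_j$ of degree at most $\delta-2m-1+j$. Hence $L^\dagger(wq)=\sum_j(-\partial)^j(w_jq)=0$ for $q\in\cP_{2m-\delta}$. Since $m+\delta\le2m-\delta$, we have $T\in W^\dagger\otimes W^\dagger\otimes W$, and $W$ is invariant under a quadratic operator of order $m$.

Every $w$ occurs, up to a constant factor: adjoin to $\cP_{2m-1}$ a polynomial whose $2m$th derivative is $w$. For $\delta>0$, the roots of $w$ and $\infty$ are exactly the points with exponents other than $0,\dots,2m$, and an equivalence acts on them by a M\"obius transformation. So for $m\ge6$ there are inequivalent spaces depending on at least $\lfloor m/2\rfloor-2$ continuous parameters.

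\section{Concluding remarks}

In the maximal dimension, the invariant subspace method yields only polynomial subspaces, up to equivalence, whatever the order and the coefficients of the equation. For instance, no such subspace contains $1$, $\wp$ and $\wp'$ together, since these generate a field of genus one. The search for such subspaces is reduced to the $(2m+1)$-dimensional subspaces of $\cP_{4m}$, and for each of them \eqref{eq:T} is a finite linear system that determines all admissible quadratic operators.

We have assumed analyticity, and we have not listed the subspaces for $m\ge3$. For those orders, the largest degree needed lies between $4m-4$ and $4m$, and its exact value remains to be found.

\end{document}
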